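\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Free}{{\mathcal F}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\LipV}{{\mathrm{Lip}}_V}
\newcommand{\Bil}{{\mathcal B}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}

\begin{document}

\title[Tensor products of Lipschitz-free spaces]{A characterisation of the Daugavet property in tensor products of Lipschitz-free spaces}
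\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the injective tensor square of the Lipschitz-free space over a complete metric space $M$ has the Daugavet property exactly when $M$ is an $\Real$-tree, and that the same holds for the projective tensor square of its dual. For length spaces we treat two different factors; it turns out that even the injective tensor product of $L_1$ with its quotient by the constants fails the property. We also find a space of Lipschitz functions with the Daugavet property which loses it in every symmetric projective tensor power of order at least two.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} if $\norm{I+T}=1+\norm{T}$ for all rank-one operators $T$ on $X$. Three standard families of examples are the atomless $L_1$-spaces, the spaces $C(K)$ with $K$ perfect, and the spaces $\Lip(M)$ of Lipschitz functions on complete length spaces together with their preduals $\Free(M)$ \cite{ikw,gpr}. In 2001 Werner asked whether the property passes to injective and projective tensor products \cite[Section 6]{werner}. It is not enough that one factor has it \cite{kkw,llr}. With two factors, Rueda Zoca, Tradacete and Villanueva \cite{rtv} obtained positive answers for $L_1(\mu)\iten L_1(\nu)$ and for $C(K_1)\pten C(K_2)$. Their work and \cite{mr} led to operator versions of the Daugavet property, and to positive results for symmetric tensor powers. Very recently Hamad showed that the operator versions are strictly stronger than the original one \cite{hamad1}. He then answered Werner's general question negatively, by constructing separable spaces whose tensor squares lose the property \cite[Theorem 1.2]{hamad2}.

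As far as we know, three problems remained. The first is to decide what happens for the third family of examples. The available evidence was positive, since $\Free(M)\pten X$ has the Daugavet property for every length space $M$ and every $X\ne\{0\}$ \cite{mer}. The second is whether the theorems of \cite{rtv} survive when only one factor is classical and the other is an arbitrary space with the Daugavet property. The third is whether the property always passes to symmetric projective tensor powers.

Here we solve these three problems. We introduce the \emph{cyclic trapezoid property} (CTP) of a metric space and show in Theorem \ref{t:main} that, for complete length spaces, it is the exact obstruction to the Daugavet property of $\Free(M)\iten\Free(N)$ and of $\Lip(M)\pten\Lip(N)$. Only $\Real$-trees escape this obstruction, so the cases covered by \cite{rtv} are the only positive ones. For tensor squares the length assumption can be dropped, and we also determine which spaces $\Lip(M)$ have the operator Daugavet properties (Corollary \ref{c:square}). The circle gives a negative answer to the second problem: it suffices to change one of the classical factors by a single dimension (Example \ref{e:circle}).

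The CTP resembles a property from the paper of Proch\'azka and Rueda Zoca \cite{pr}. They characterise octahedrality of $\Free(M)$ through the long trapezoid inequality
\begin{equation}\label{eq:trap}
d(x,y)+d(u,v)\leq(1+\varepsilon)\bigl(d(x,u)+d(y,v)\bigr).
\end{equation}
Its role is to let one prescribe a Lipschitz function independently on two parts of the space and then extend it. We consider closed polygons in which most pairs of sides satisfy \eqref{eq:trap}. Functions can then be prescribed independently along different sides, and yet the sides add up to zero in $\Free(M)$. Together these two facts make certain bilinear forms rigid. We borrow from \cite[Theorem 4.3]{pr} the use of an average of molecules to locate the functions which almost norm it.

In the last section we turn to metric graphs. For one of them $\Lip(M)\pten\Lip(M)$ has a point of Fr\'echet differentiability (Theorem \ref{t:frechet}). A sum of such graphs answers the third problem negatively, in all degrees at once (Theorem \ref{t:sym}).

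\section{Notation and preliminary results}

The scalar field is $\Real$ throughout, and $B_X$, $S_X$ stand for the unit ball and sphere of $X$. Metric spaces have at least two points. We regard $\Lip(M)$ as the space of Lipschitz functions on $M$ modulo constants, normed by the Lipschitz constant. Its predual $\Free(M)$ is the closed span of the \emph{molecules} $m_{x,y}=(\delta_x-\delta_y)/d(x,y)$. Up to isometry, neither space changes when the metric is rescaled. For $V\subseteq M$ we write $\LipV(M)$ for the subspace given by the functions that vanish on $V$. We often use McShane's theorem: a real Lipschitz function on a subset extends to $M$ with the same constant.

A metric space is a \emph{length space} if the distance between any two points is the infimum of the lengths of the paths joining them. It is an \emph{$\Real$-tree} if any two points are joined by a unique geodesic segment, and the union of two segments which meet only at a common end is again a segment.

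The space $\Bil(X,Y)$ of bounded bilinear forms is the dual of $X\pten Y$. The space $\Free(M)\iten\Free(N)$ is the closed span in $\Bil(\Lip(M),\Lip(N))$ of the forms $\mu\otimes\xi$ with $\mu\in\Free(M)$ and $\xi\in\Free(N)$. The dual of the symmetric projective tensor power $\widehat\otimes_{\pi,s,k}X$ is the space of $k$-homogeneous polynomials on $X$, with the supremum norm over $B_X$.

Following \cite{mr}, $X$ has the \emph{weak operator Daugavet property} (WODP) if, given $x_1,\dots,x_n\in S_X$, a slice $S$ of $B_X$, $\varepsilon>0$ and $x'\in B_X$, there are $x\in S$ and an operator $T$ on $X$ with $\norm T\le1+\varepsilon$, $\norm{Tx-x'}<\varepsilon$ and $\norm{Tx_i-x_i}<\varepsilon$ for all $i$. The \emph{operator Daugavet property} (ODP) of \cite{rtv} requires in addition that $x$ be independent of $x'$ and that $Tx=x'$.

We rely on the following known results.
\begin{itemize}
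\item[(K1)] For complete $M$, each of $\Free(M)$ and $\Lip(M)$ has the Daugavet property if and only if $M$ is a length space \cite{ikw,gpr}.
\item[(K2)] If $M$ is complete and is not a length space, there are $x\ne y$ and $0<c\le1$ such that $d(x,w)+d(w,y)\ge d(x,y)+c\min\{d(x,w),d(w,y)\}$ for all $w\in M$ \cite{am}.
\item[(K3)] If $M$ is an $\Real$-tree, $\Free(M)$ is isometric to an atomless $L_1$-space \cite{godard}. In particular $\Lip(M)$ is an $L_1$-predual.
\item[(K4)] The injective tensor product of two atomless $L_1$-spaces has the Daugavet property. An $L_1$-predual with the Daugavet property has the ODP \cite{rtv}.
\item[(K5)] The WODP implies the Daugavet property, and $X\pten Y$ has the WODP whenever $X$ and $Y$ have it \cite{mr}.
\item[(K6)] If $X$ has the Daugavet property, then $\sup_{y\in U}\norm{x+y}=2$ for every $x\in S_X$ and every non-empty relatively weakly open $U\subseteq B_X$. The same holds in $X^*$ for relatively $w^*$-open subsets of $B_{X^*}$ \cite[Lemma 3]{shv}.
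\end{itemize}

The last of these will mostly be applied as follows. Let $\mathcal U$ be a non-empty relatively $w^*$-open subset of the unit ball of $\Bil(X,Y)$, and let $\Psi$ be a form with
\begin{equation}\label{eq:obstruction}
\norm\Psi=1\qquad\text{and}\qquad\sup_{\Phi\in\mathcal U}\norm{\Phi+\Psi}<2.
\end{equation}
Then $X\pten Y$ fails the Daugavet property. So does every closed subspace of $\Bil(X,Y)$ which contains $\Psi$ and meets $\mathcal U$.

Our estimates for bilinear forms rest on an elementary observation.

\begin{lemma}\label{l:room}
Let $\Phi\in\Bil(X,Y)$ with $\norm\Phi\le1$, and suppose that $\norm{x\pm x'}\le1$ and $\norm{y\pm y'}\le1$. Then each of $|\Phi(x',y')|$, $|\Phi(x',y)|$ and $|\Phi(x,y')|$ is at most $1-\Phi(x,y)$.
\end{lemma}

\begin{proof}
We have
\[
\Phi(x,y)\pm\Phi(x',y')=\tfrac12\bigl(\Phi(x+x',y\pm y')+\Phi(x-x',y\mp y')\bigr)\le1.
\]
The other two bounds follow from $\Phi(x\pm x',y)\le1$ and $\Phi(x,y\pm y')\le1$.
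\end{proof}

\section{Main results}

For $j,k\in\mathbb Z_n$ let $|j-k|$ denote their cyclic distance. We say that $M$ has the \emph{cyclic trapezoid property} (CTP) if for every $\varepsilon>0$ there are $s>0$, a positive multiple $n$ of $4$, points $(x_j)_{j\in\mathbb Z_n}$ in $M$ and a set $J\subseteq\mathbb Z_n$ with at least $(1-\varepsilon)n$ elements such that
\begin{equation}\label{eq:ctp}
\begin{aligned}
d(x_j,x_{j+1})&\le(1+\varepsilon)s&&\text{for all }j\in\mathbb Z_n,\\
d(x_j,x_k)&\ge s\min\{|j-k|,2\}&&\text{for all }j,k\in J.
\end{aligned}
\end{equation}
Call the side $\{x_j,x_{j+1}\}$ \emph{good} if $j,j+1\in J$. Any two different good sides satisfy \eqref{eq:trap}, however they are oriented, which explains the name.

\begin{theorem}\label{t:main}
Let $M$ and $N$ be complete length spaces. The following assertions are equivalent:
\begin{enumerate}
\item\label{m1} $\Free(M)\iten\Free(N)$ has the Daugavet property.
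\item\label{m2} $\Lip(M)\pten\Lip(N)$ has the Daugavet property.
\item\label{m3} Neither $M$ nor $N$ has the CTP.
\item\label{m4} Both $M$ and $N$ are $\Real$-trees.
\end{enumerate}
\end{theorem}

The proof needs some preparation. We begin with its purely metric part.

\begin{lemma}\label{l:cycle}
A length space $M$ which is not an $\Real$-tree has the CTP.
\end{lemma}

\begin{proof}
First we check that $M$ contains a rectifiable simple closed curve. Suppose it does not. A rectifiable path between distinct points contains an arc with the same ends and no greater length, and the union of two different arcs with the same ends contains a simple closed curve. Hence any two distinct points are joined by exactly one rectifiable arc. Since $M$ is a length space, this arc is a geodesic. Two segments meeting only at a common end form a rectifiable arc, and thus a segment. So $M$ is an $\Real$-tree, a contradiction.

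Let then $\gamma:\Real/L\mathbb Z\to M$ be injective and parametrised by arc length, and fix $\varepsilon>0$. Writing $|t-t'|$ for the distance in $\Real/L\mathbb Z$, consider the closed sets
\[
A_r:=\bigl\{t:(1+\varepsilon)\,d(\gamma(t),\gamma(t'))\ge\min\{|t-t'|,r\}\text{ for all }t'\bigr\}.
\]
They increase as $r$ decreases to $0$. For almost every $t$ the quotient $d(\gamma(t),\gamma(t'))/|t-t'|$ tends to $1$ as $t'\to t$ \cite[Theorem 2.7.6]{bbi}. Each such $t$ belongs to some $A_r$, because $d(\gamma(t),\gamma(\cdot))$ is bounded away from zero outside any neighbourhood of $t$. So some $A_r$ has measure at least $(1-\varepsilon)L$.

Choose a multiple $n$ of $4$ with $2L/n\le r$. Averaging over $t_0$, we find $t_0$ for which $J:=\{j\in\mathbb Z_n:t_0+jL/n\in A_r\}$ has at least $(1-\varepsilon)n$ elements. Then \eqref{eq:ctp} holds with $x_j:=\gamma(t_0+jL/n)$ and $s:=L/((1+\varepsilon)n)$.
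\end{proof}

The next lemma is where the trapezoids are converted into extensions of Lipschitz functions.

\begin{lemma}\label{l:decomp}
Let $M$ have the CTP and let $0<\theta<\frac14$. There are a finite set $V\subseteq M$ with at least two points, elements $\nu_0,\dots,\nu_3\in B_{\Free(M)}$ whose sum is $0$, and functions $H_{ab},\widetilde H_{ab}\in B_{\Lip(M)}$, for $a\ne b$ in $\{0,1,2,3\}$, with the following properties.
\begin{enumerate}
\item\label{d1} $\frac12(\nu_a-\nu_b)(H_{ab})>1-\frac{\theta^2}{24}$ and $\frac12(\nu_a-\nu_b)(\widetilde H_{ab})>1-5\theta$.
\item\label{d2} If $\{a,b,a',b'\}=\{0,1,2,3\}$, every $f\in\LipV(M)$ with $\norm f\le1$ can be written as $f=f_0+\frac{12}\theta(f_1+f_2)$, where
\[
\norm{\widetilde H_{ab}\pm f_0}\le1,\qquad\norm{H_{ab}\pm f_1}\le1,\qquad\norm{H_{a'b'}\pm f_2}\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the CTP with $\varepsilon:=\theta^2/240$ and rescale so that $s=1$. The \emph{class} of the side $\{x_j,x_{j+1}\}$ is the residue of $j$ modulo $4$. Put $V:=\{x_j:j\in J\}$, $\rho:=\dist(\cdot,V)$ and
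\[
\nu_a:=\frac4{(1+\varepsilon)n}\sum_{j\equiv a\ (\mathrm{mod}\ 4)}(\delta_{x_{j+1}}-\delta_{x_j}).
\]
Then $\norm{\nu_a}\le1$. The four elements add up to zero because the polygon is closed.

Fix $a\ne b$. Let $\varphi:\mathbb Z_n\to\{0,1\}$ be the function whose increment $\varphi(j+1)-\varphi(j)$ equals $1$ for $j\equiv a$, equals $-1$ for $j\equiv b$, and is $0$ otherwise. The sets $V_i:=\{x_j:j\in J,\ \varphi(j)=i\}$, $i=0,1$, are non-empty and lie at distance at least $1$ from each other. Set
\[
\alpha:=\dist(\cdot,V_0),\qquad\beta:=\dist(\cdot,V_1),\qquad\sigma_{ab}:=\alpha+\beta,
\]
so that $\sigma_{ab}\ge1$ and $\rho=\min\{\alpha,\beta\}$. Define
\[
H_{ab}:=\frac\alpha{\alpha+\beta},\qquad\widetilde H_{ab}:=\min\bigl\{\max\{H_{ab},2\theta\},1-2\theta\bigr\}.
\]
The first of these is a version for sets of a function used in \cite{ikw}. From
\[
\alpha(x)\beta(y)-\alpha(y)\beta(x)=\alpha(x)(\beta(y)-\beta(x))+\beta(x)(\alpha(x)-\alpha(y))
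\]
and the symmetry in $x$ and $y$ we get
\begin{equation}\label{eq:slope}
|H_{ab}(x)-H_{ab}(y)|\le\frac{d(x,y)}{\max\{\sigma_{ab}(x),\sigma_{ab}(y)\}}.
\end{equation}
In particular $H_{ab}$ and $\widetilde H_{ab}$ are $1$-Lipschitz.

There are $n/2$ sides of class $a$ or $b$, and at most $2\varepsilon n$ of them are not good. Since $0\le H_{ab}\le1$ and $H_{ab}(x_j)=\varphi(j)$ for $j\in J$,
\[
\tfrac12(\nu_a-\nu_b)(H_{ab})\ge\frac2{(1+\varepsilon)n}\Bigl(\frac n2-4\varepsilon n\Bigr)\ge1-9\varepsilon.
\]
For $\widetilde H_{ab}$ the same count gives the lower bound $(1-4\theta)(1-9\varepsilon)$. This proves (\ref{d1}).

Now let $f$ be $1$-Lipschitz and vanish on $V$, so that $|f|\le\rho$. The function
\[
f_0:=\min\bigl\{\max\{f,-(2\theta-\rho)^+\},(2\theta-\rho)^+\bigr\}
\]
is $1$-Lipschitz. We claim that for all $x,y\in M$
\[
D:=|\widetilde H_{ab}(x)-\widetilde H_{ab}(y)|+|f_0(x)-f_0(y)|\le d(x,y).
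\]
This is clear if $\rho(x),\rho(y)\ge2\theta$. Otherwise, by symmetry, we may assume that $\alpha(x)<2\theta$. Note that $H_{ab}\le\alpha$ and $1-H_{ab}\le\beta$. Hence $\widetilde H_{ab}(x)=2\theta$, and also $|f_0(x)|\le2\theta-\alpha(x)$. There are three cases.
\begin{itemize}
\item If $\alpha(y)<2\theta$, then $\widetilde H_{ab}(y)=2\theta$ and $D=|f_0(x)-f_0(y)|$.
\item If $\beta(y)<2\theta$, then $|f_0(y)|\le2\theta-\beta(y)$, so
\[
D\le(1-4\theta)+(2\theta-\alpha(x))+(2\theta-\beta(y))\le\beta(x)-\beta(y).
\]
\item If $\rho(y)\ge2\theta$, then $f_0(y)=0$ and $2\theta\le\widetilde H_{ab}(y)\le\alpha(y)$, so $D\le\alpha(y)-\alpha(x)$.
\end{itemize}
The claim follows, and with it $\norm{\widetilde H_{ab}\pm f_0}\le1$.

The remainder $g:=f-f_0$ is $2$-Lipschitz and satisfies
\begin{equation}\label{eq:rem}
|g|=\bigl(|f|-(2\theta-\rho)^+\bigr)^+\le2(\rho-\theta)^+.
\end{equation}
Put $U_{ab}:=\{\sigma_{ab}<1+\theta/2\}$, and take $w\in U_{ab}$ and $w'\in U_{a'b'}$. Nearest points to $w$ in $V_0$ and in $V_1$ are at distance less than $2$ from each other. By \eqref{eq:ctp} they form a good side $\{x,y\}$ of class $a$ or $b$, and $d(w,x)+d(w,y)<1+\theta/2$. In the same way $w'$ determines a good side $\{u,v\}$ of class $a'$ or $b'$. The two sides are different, so by \eqref{eq:ctp} we can label their ends in such a way that $d(x,u)\ge2$. Therefore
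\[
\begin{split}
d(w,w')&\ge2-d(w,x)-d(w',u)\\
&\ge d(w,y)+d(w',v)-\theta\ge\rho(w')-\theta.
\end{split}
\]
Together with \eqref{eq:rem}, this gives $|g(w')|\le2d(w,w')$. So the function equal to $0$ on $U_{ab}$ and to $g$ on $U_{a'b'}$ is well defined and $2$-Lipschitz. Let $g_1$ be a $2$-Lipschitz extension of it to $M$. Then $g_2:=g-g_1$ is $4$-Lipschitz and vanishes on $U_{a'b'}$.

Set $f_i:=\frac\theta{12}g_i$ for $i=1,2$, so that $\norm{f_i}\le\theta/3$. On a pair of points contained in $U_{ab}$ the function $f_1$ vanishes. On any other pair, \eqref{eq:slope} bounds the slope of $H_{ab}$ by $(1+\theta/2)^{-1}\le1-\theta/3$. Thus $\norm{H_{ab}\pm f_1}\le1$, and likewise $\norm{H_{a'b'}\pm f_2}\le1$.
\end{proof}

From the second factor we need much less.

\begin{lemma}\label{l:three}
Let $Y=\Lip(N)$ with $N$ connected, or let $Y=C(K)$ with $K$ a compact Hausdorff space having at least three points. There are $g_1,g_2,g_3\in S_Y$, $\xi_1,\xi_2,\xi_3\in S_{Y^*}$ and $C\ge1$ such that $\xi_i(g_j)=\delta_{ij}$ and every $h\in B_Y$ can be written as $h=C(h_1+h_2+h_3)$ with
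\[
\norm{h_i\pm g_j\pm g_k}\le1\qquad\text{whenever }\{i,j,k\}=\{1,2,3\},
\]
for all choices of signs. In the first case the $\xi_i$ belong to $\Free(N)$.
\end{lemma}

\begin{proof}
For $C(K)$, take functions $0\le g_i\le1$ with disjoint closed supports and points $t_i$ with $g_i(t_i)=1$. Let $(\chi_i)$ be a partition of unity such that $\chi_i$ vanishes on the support of $g_j$ for $j\ne i$. Then $\xi_i:=\delta_{t_i}$, $h_i:=\chi_ih$ and $C:=1$ will do.

For $\Lip(N)$, choose $r>0$ and points $p_1,p_2,p_3$ at mutual distances at least $6r$. Choose also $q_i$ with $0<d(p_i,q_i)\le r$. Put
\[
g_i:=(r-d(\cdot,p_i))^+,\quad\xi_i:=m_{p_i,q_i},\quad W_i:=\{d(\cdot,p_i)\le2r\}.
\]
Let $\chi_i:=\min\{1,(3-d(\cdot,p_i)/r)^+\}$ for $i=1,2$, and $\chi_3:=1-\chi_1-\chi_2$. As $\chi_1$ and $\chi_2$ have bounded supports, there is $C\ge1$ such that $\norm{\chi_ih}\le C/2$ for all $i$ and all $1$-Lipschitz $h$ with $h(p_1)=0$. The function $h_i:=\chi_ih/C$ is then $\frac12$-Lipschitz and vanishes on $W_j\cup W_k$.

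Each $g=\pm g_j\pm g_k$ is $1$-Lipschitz. So it remains to check that $|g(x)-g(y)|\le d(x,y)/2$ when $y\notin W_j\cup W_k$. In that case $g(y)=0$. If $g(x)\neq0$, then for some $p\in\{p_j,p_k\}$
\[
|g(x)|=r-d(x,p)\le\tfrac12(2r-d(x,p))\le\tfrac12d(x,y).\qedhere
\]
\end{proof}

The following lemma adapts the argument of \cite[Theorem 4.3]{pr}.

\begin{lemma}\label{l:pin}
Let $M$ be connected and let $V\subseteq M$ be finite, with at least two points. There are $\mu\in S_{\Free(M)}$ and $C'>0$ such that
\[
\dist(f,\LipV(M))\le C'(1-|\mu(f)|)\qquad\text{for all }f\in B_{\Lip(M)}.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\dist(\cdot,V)$. The closed sets $\{w:d(w,v)=\rho(w)\}$, $v\in V$, cover $M$. Join $v\ne v'$ by an edge when their sets meet. Since $M$ is connected, so is the resulting graph. For each edge $\{v,v'\}$ choose a common point $w$, which cannot lie in $V$, and list the two molecules $m_{w,v}$ and $m_{w,v'}$. Let $\mu$ be the average of the $l$ molecules so listed. Then $\mu(\rho)=1$, so $\norm\mu=1$.

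Let $\norm f\le1$ and $\delta:=1-|\mu(f)|$. We may assume that $\mu(f)\ge0$. Each listed molecule takes at $f$ a value in $[1-l\delta,1]$. Since $d(w,v)=d(w,v')$, it follows that $|f(v)-f(v')|\le l\delta\rho(w)$ for each edge. By connectedness of the graph, $f|_V$ is $C'\delta$-Lipschitz for some $C'$ independent of $f$. Subtracting from $f$ a $C'\delta$-Lipschitz extension of $f|_V$ gives an element of $\LipV(M)$.
\end{proof}

\begin{proposition}\label{p:key}
Let $M$ be a connected metric space with the CTP, and let $Y$ and $\xi_1,\xi_2,\xi_3$ be as in Lemma \ref{l:three}. There are forms $\Phi_0,\Psi\in\Free(M)\otimes\operatorname{span}\{\xi_1,\xi_2,\xi_3\}$ and a relatively $w^*$-open subset $\mathcal U$ of the unit ball of $\Bil(\Lip(M),Y)$ such that $\Phi_0\in\mathcal U$ and \eqref{eq:obstruction} holds.
\end{proposition}

\begin{proof}
Let $g_i$ and $C$ be given by Lemma \ref{l:three}, and apply Lemma \ref{l:decomp} with $\theta:=1/(72C)$. Define
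\[
\omega_i:=\tfrac12(\nu_0+\nu_i),\qquad\Phi_0:=\sum_{i=1}^3\omega_i\otimes\xi_i.
\]
Below, $(i,j,k)$ runs through the permutations of $(1,2,3)$. As the $\nu_a$ add up to zero, we have $\omega_1+\omega_2+\omega_3=\nu_0$ and $\omega_i-\omega_j-\omega_k=\nu_i$. So all the sums $\pm\omega_1\pm\omega_2\pm\omega_3$ have norm at most $1$, and therefore $\norm{\Phi_0}\le1$. Moreover
\[
\Phi_0(\cdot,g_j-g_k)=\tfrac12(\nu_j-\nu_k),\qquad\Phi_0(\cdot,g_j+g_k)=\tfrac12(\nu_0-\nu_i).
\]
Let $\mathcal U$ consist of the forms $\Phi$ with $\norm\Phi\le1$ which satisfy, for all $(i,j,k)$,
\[
\begin{gathered}
\Phi(\widetilde H_{jk},g_j-g_k)>1-5\theta,\\
\Phi(H_{jk},g_j-g_k)>1-\tfrac{\theta^2}{24},\qquad\Phi(H_{0i},g_j+g_k)>1-\tfrac{\theta^2}{24}.
\end{gathered}
\]
By Lemma \ref{l:decomp}(\ref{d1}), $\Phi_0\in\mathcal U$.

Take $\Phi\in\mathcal U$, $f\in\LipV(M)$ with $\norm f\le1$, and $h=C(h_1+h_2+h_3)\in B_Y$ as in Lemma \ref{l:three}. For fixed $i$, decompose $f$ according to Lemma \ref{l:decomp}(\ref{d2}) with $(a,b,a',b')=(j,k,0,i)$. Three applications of Lemma \ref{l:room} give
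\[
|\Phi(f,h_i)|\le5\theta+\frac{12}\theta\Bigl(\frac{\theta^2}{24}+\frac{\theta^2}{24}\Bigr)=6\theta.
\]
Summing over $i$ and using $18C\theta=\frac14$, we obtain
\begin{equation}\label{eq:rigid}
|\Phi(f,h)|\le\tfrac14\norm f\,\norm h\qquad(\Phi\in\mathcal U,\ f\in\LipV(M),\ h\in Y).
\end{equation}

Finally let $\mu$ and $C'$ be given by Lemma \ref{l:pin} for $V$. Put $\Psi:=\mu\otimes\xi_1$ and $\delta:=1/(4C')$. Let $\Phi\in\mathcal U$, $f\in B_{\Lip(M)}$ and $h\in B_Y$. If $|\mu(f)|\le1-\delta$, then $|(\Phi+\Psi)(f,h)|\le2-\delta$. Otherwise $f$ is within $\frac14$ of an element of $\LipV(M)$, and \eqref{eq:rigid} yields $|\Phi(f,h)|\le\frac14\cdot\frac54+\frac14=\frac9{16}$. Hence $\norm{\Phi+\Psi}\le\max\{2-\delta,\frac{25}{16}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(\ref{m1}) $\Rightarrow$ (\ref{m3}) and (\ref{m2}) $\Rightarrow$ (\ref{m3}): Suppose that one of the spaces, say $M$, has the CTP. Length spaces are connected, so Proposition \ref{p:key} applies with $Y=\Lip(N)$. The forms $\Phi_0$ and $\Psi$ belong to $\Free(M)\otimes\Free(N)$. By the observation following \eqref{eq:obstruction}, both tensor products fail the Daugavet property.

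(\ref{m3}) $\Rightarrow$ (\ref{m4}): This is Lemma \ref{l:cycle}.

(\ref{m4}) $\Rightarrow$ (\ref{m1}) and (\ref{m4}) $\Rightarrow$ (\ref{m2}): The first follows from (K3) and (K4). For the second, both factors have the ODP by (K1), (K3) and (K4), and we apply (K5).
\end{proof}

When the two factors coincide, no assumption beyond completeness is needed.

\begin{corollary}\label{c:square}
For a complete metric space $M$ the following assertions are equivalent:
\begin{enumerate}
\item\label{s1} $M$ is an $\Real$-tree.
\item\label{s2} $\Lip(M)$ has the ODP.
\item\label{s3} $\Lip(M)$ has the WODP.
\item\label{s4} $\Lip(M)\pten\Lip(M)$ has the Daugavet property.
\item\label{s5} $\Free(M)\iten\Free(M)$ has the Daugavet property.
\end{enumerate}
\end{corollary}

\begin{proof}
The results quoted in Section 2 give (\ref{s1}) $\Rightarrow$ (\ref{s2}) $\Rightarrow$ (\ref{s3}) $\Rightarrow$ (\ref{s4}) and (\ref{s1}) $\Rightarrow$ (\ref{s5}). By Theorem \ref{t:main}, it remains to show that (\ref{s4}) and (\ref{s5}) fail when $M$ is not a length space.

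Take $x,y,c$ as in (K2) and rescale so that $d(x,y)=1$. Put $t:=c/8$, $\alpha:=d(\cdot,x)$ and $\beta:=d(\cdot,y)$. We use a function of the kind employed in \cite{gpr} to expose molecules, namely
\[
H:=\bigl(\tfrac12-(1-t)\alpha\bigr)^+-\bigl(\tfrac12-(1-t)\beta\bigr)^+.
\]
Let $A$ and $A'$ be the sets where the first and the second bracket, respectively, are positive. On $A$ we have $\alpha<\frac47$, so $\beta\ge1-\alpha\ge\alpha/2$, and (K2) gives $\alpha+\beta\ge1+4t\alpha$. Similarly $\alpha+\beta\ge1+4t\beta$ on $A'$. Thus, for $p\in A$ and $q\in A'$,
\[
\begin{split}
d(p,q)&\ge\tfrac12\bigl(\beta(p)-\beta(q)+\alpha(q)-\alpha(p)\bigr)\\
&\ge\bigl[1-(1-t)(\alpha(p)+\beta(q))\bigr]+t(\alpha(p)+\beta(q)).
\end{split}
\]
The expression in square brackets is positive. So $A\cap A'=\emptyset$, and that expression equals $H(p)-H(q)$. In particular $m(H)=1$, where $m:=m_{x,y}$. If $f$ is $1$-Lipschitz and $f(x)=f(y)$, then $|f(p)-f(q)|\le\alpha(p)+\beta(q)$. On pairs which miss $A$ or miss $A'$, the slope of $H$ is at most $1-t$. We conclude that $\norm{H\pm tf}\le1$ for every $f\in\ker m$ with $\norm f\le1$.

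Every $g\in B_{\Lip(M)}$ equals $m(g)H+f$ with $f\in\ker m$ and $\norm f\le2$. So Lemma \ref{l:room} gives, for every bilinear form with $\norm\Phi\le1$,
\[
\norm{\Phi-m\otimes m}\le(1+2/t)^2\,(1-\Phi(H,H)).
\]
Hence \eqref{eq:obstruction} holds for $\Psi:=-m\otimes m$ and a sufficiently thin slice $\mathcal U$ determined by $H\otimes H$. This slice contains $m\otimes m$, so both (\ref{s4}) and (\ref{s5}) fail.
\end{proof}

Let us see what these results say about some familiar spaces.

\begin{example}\label{e:circle}
Write $L_1=L_1[0,1]=\Free([0,1])$. In each product below both factors have the Daugavet property, and the product does not.
\begin{enumerate}
\item $\Free(E)\iten L_1$ and $\Lip(E)\pten C[0,1]$, where $E$ is any Banach space of dimension at least $2$.
\item $(L_1/\Real\mathbf 1)\iten L_1$.
\item $L_\infty^0\pten L_\infty[0,1]$ and $L_\infty^0\pten C[0,1]$, where $L_\infty^0$ is the hyperplane of functions in $L_\infty[0,1]$ with integral zero.
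\end{enumerate}
\end{example}

\begin{proof}
Let $\mathbb T=\Real/\mathbb Z$ with its arc metric. Differentiation is a $w^*$-continuous isometry of $\Lip(\mathbb T)$ onto $L_\infty^0$, so $\Free(\mathbb T)=L_1/\Real\mathbf 1$. Both $E$ and $\mathbb T$ are complete length spaces and are not $\Real$-trees. Now apply (K1) and Theorem \ref{t:main}; for the factor $C[0,1]$ use Lemma \ref{l:cycle} and Proposition \ref{p:key}.
\end{proof}

\begin{remark}
Proposition \ref{p:key} gives more than was used. If $M$ and $N$ are length spaces and one of them is not an $\Real$-tree, then no closed subspace of $\Bil(\Lip(M),\Lip(N))$ containing $\Free(M)\otimes\Free(N)$ has the Daugavet property. This covers the spaces of compact, weakly compact and bounded operators from $\Lip(M)$ to $\Free(N)$.
\end{remark}

\section{Metric graphs with rigid tensor products}

For suitable graphs the rigidity in \eqref{eq:rigid} can be obtained in all the variables at once. Let $n\ge5$ be odd and $\zeta:=e^{2\pi i/n}$. We form a metric graph $G_n$ with vertices $\zeta^j$, $j\in\mathbb Z_n$, by joining each two vertices with an interval whose length is their Euclidean distance. Different intervals meet only at vertices, and $G_n$ carries the shortest path metric. The norm of a function on $G_n$ is thus the largest of its Lipschitz constants on the edges.

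Let $\langle\cdot,\cdot\rangle$ be the real inner product of $\mathbb C$. Put $\kappa:=\cos\frac\pi{2n}$ and, for $c\in\mathbb Z$,
\[
u_c:=ie^{\pi ic/n},\qquad v_c:=\kappa^{-1}e^{\pi i/(2n)}u_c.
\]
The $v_c$ are the vertices of the regular polygon $\Delta:=\{w:\langle w,u_c\rangle\le1\text{ for all }c\}$. The \emph{class} of the edge between $\zeta^j$ and $\zeta^{j'}$ is $j+j'$ modulo $n$. The chords of class $c$ are parallel to $u_c$.

For $w\in\mathbb C$ let $\ell_w$ be the function which agrees with $\langle w,\cdot\rangle$ on the vertices and is affine on each edge. Its slope on the edges of class $a$ has modulus $|\langle w,u_a\rangle|$. For $w=u_c$ this is less than $1$ unless $a\equiv c$. For $w=v_c$ it is less than $1$ unless $a\equiv c$ or $a\equiv c+1$. In these exceptional cases it equals $1$. Let $R_c$ be the space of functions which are constant on each edge of class $c$. Then there is $t=t(n)>0$ such that, whenever $\norm f\le t$,
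\begin{equation}\label{eq:rooms}
\begin{aligned}
\norm{\ell_{u_c}\pm f}&\le1&&\text{if }f\in R_c,\\
\norm{\ell_{v_c}\pm f}&\le1&&\text{if }f\in R_c\cap R_{c+1}.
\end{aligned}
\end{equation}
Let $E_a$ consist of the functions vanishing at all vertices and on all edges whose class is not $a$. Then $E_a\subseteq R_c$ for $c\not\equiv a$. The space of functions vanishing at the vertices is the $\ell_\infty$-sum of the $E_a$.

Finally, define $P:\Lip(G_n)\to\mathbb C$ by $Pf:=\frac2n\sum_jf(\zeta^j)\zeta^j$. Then $P\ell_w=w$. The reflection $j\mapsto c-j$ changes the sign of $\langle u_c,\zeta^j\rangle$. So for $\norm f\le1$
\[
\langle Pf,u_c\rangle=\frac2n\sum_{\langle u_c,\zeta^j\rangle>0}\langle u_c,\zeta^j\rangle\bigl(f(\zeta^j)-f(\zeta^{c-j})\bigr)\le\langle P\ell_{u_c},u_c\rangle=1,
\]
since for $f=\ell_{u_c}$ each difference equals the length of the edge. Thus $P$ maps the unit ball into $\Delta$.

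\begin{theorem}\label{t:frechet}
The norm of $\Lip(G_5)\pten\Lip(G_5)$ has a point of Fr\'echet differentiability, and the unit ball of $\Free(G_5)\iten\Free(G_5)$ has a strongly exposed point.
\end{theorem}

In particular the first space is not octahedral, and the second has slices of arbitrarily small diameter. Note that $\Free(G_5)$ is the quotient of $L_1$ by a subspace of dimension $6$, the cycle space of the graph.

\begin{proof}
Write $X:=\Lip(G_5)$ and consider the antisymmetric form $\Phi_0(f,g):=\kappa\langle iPf,Pg\rangle$. For $n=5$ we have $\kappa iv_c=u_{c+3}$. Since $P(B_X)\subseteq\Delta$, it follows that $\norm{\Phi_0}=1$ and $\Phi_0(z)=1$, where
\[
z:=\frac1{10}\sum_{c=0}^4\bigl(\ell_{v_c}\otimes\ell_{u_{c+3}}-\ell_{u_{c+3}}\otimes\ell_{v_c}\bigr).
\]
The summands depend only on $c$ modulo $5$.

We first observe that $R_c+R_{c+1}=X$ for every $c$. Indeed, the four edges of classes $c$ and $c+1$ form a path through all five vertices. Given $g\in X$, take a function on this path which is constant on the edges of class $c$ and has the same derivative as $g$ on those of class $c+1$. Extend it affinely to the other edges. We obtain $g'\in R_c$ with $g-g'\in R_{c+1}$ and $\norm{g'}\le C_1\norm g$, for an absolute constant $C_1$.

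Let $\norm\Phi\le1$ and $\delta:=1-\Phi(z)$. Then $\Phi$ is at least $1-10\delta$ on each of the ten signed elementary tensors in $z$. By \eqref{eq:rooms} and Lemma \ref{l:room},
\[
|\Phi(f,g)|,\ |\Phi(g,f)|\le10\,\delta\,t^{-2}\norm f\,\norm g
\]
for $f\in E_a$ and $g\in R_{c+3}$, provided that $a\not\equiv c,c+1$. We use this with $c=a+1$ and with $c=a+2$. By the previous paragraph, a bound of the same form holds for all $g\in X$. Summing over $a$, it holds for all $f$ which vanish at the vertices.

Let $Q$ be the norm-one projection on $X$ given by affine interpolation of the values at the vertices, and let $\Phi^Q:=\Phi(Q\,\cdot,Q\,\cdot)$. Since
\[
(\Phi-\Phi^Q)(f,g)=\Phi(f-Qf,g)+\Phi(Qf,g-Qg),
\]
we have found a constant $C_2$ such that
\begin{equation}\label{eq:finite}
\norm{\Phi-\Phi^Q}\le C_2(1-\Phi(z))\qquad\text{whenever }\norm\Phi\le1.
\end{equation}

The space $X_0:=QX$ is finite-dimensional and polyhedral. So $\mathcal K:=\{\Phi:\norm\Phi\le1,\ \Phi=\Phi^Q\}$, which is a copy of the unit ball of $\Bil(X_0,X_0)$, is a polytope. It is contained in $\Free(G_5)\otimes\Free(G_5)$. Its face $\{\Phi\in\mathcal K:\Phi(z)=1\}$ contains $\Phi_0$, and hence contains a vertex $\Phi_*$ of $\mathcal K$. Choose $z_*\in X_0\otimes X_0$ which exposes $\Phi_*$ in $\mathcal K$. For every $\Phi$ we have $\Phi(z_*)=\Phi^Q(z_*)$, so $\norm{z_*}=\Phi_*(z_*)$.

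Suppose that $\norm{\Phi_m}\le1$ and $\Phi_m(z_*)\to\norm{z_*}$. Then $\Phi_m^Q\to\Phi_*$, so $\Phi_m(z)=\Phi_m^Q(z)\to1$. By \eqref{eq:finite}, $\Phi_m\to\Phi_*$ in norm. Thus $z_*$ strongly exposes $\Phi_*$ in the unit ball of $\Bil(X,X)$, and a fortiori in that of $\Free(G_5)\iten\Free(G_5)$. By \v Smulyan's lemma, the norm of $X\pten X$ is Fr\'echet differentiable at $z_*$.
\end{proof}

We now come to symmetric powers. They inherit the Daugavet property from $L_1$-preduals and from vector-valued $L_1$-spaces over atomless $\sigma$-finite measures \cite[Theorem 1.1]{mr}. This is not so in general.

\begin{theorem}\label{t:sym}
There is a compact geodesic space $M$ such that $X=\Lip(M)$ has the Daugavet property while $\widehat\otimes_{\pi,s,k}X$ fails it for every $k\ge2$.
\end{theorem}

\begin{proof}
For each $k\ge2$ take $k$ copies of $G_{2k+1}$. Rescale all these graphs so that their diameters tend to zero, and glue them together at one vertex. The resulting space $M$ is compact and geodesic, so $X$ has the Daugavet property by (K1). Moreover, $X$ is isometric to the $\ell_\infty$-sum of the Lipschitz spaces of the unscaled graphs.

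Fix $k\ge2$ and $n:=2k+1$. For $f\in X$ let $f_1,\dots,f_k$ be its coordinates in the $k$ copies of $\Lip(G_n)$. Define
\[
p_0(f):=\operatorname{Re}\prod_{j=1}^k\frac{Pf_j}{v_0}.
\]
This is a $k$-homogeneous polynomial. It has norm at most $1$, because $|w|\le|v_0|$ on $\Delta$. Let $\Gamma$ be the set of the $n^{k-1}$ tuples $c\in\{0,\dots,n-1\}^k$ whose sum is divisible by $n$. For $c\in\Gamma$ and $e\in\{-1,1\}^k$ let $f_{c,e}\in B_X$ have coordinate $e_j\ell_{v_{c_j}}$ in the $j$-th copy and $0$ on all other graphs. Then
\begin{equation}\label{eq:signs}
p_0(f_{c,e})=(-1)^{(c_1+\dots+c_k)/n}\,e_1\cdots e_k.
\end{equation}

Let $V$ be the set of vertices of the $k$ copies of $G_n$. The space $\LipV(M)$ is the $\ell_\infty$-sum of finitely many subspaces. These are the spaces $E_{j,a}$, where $E_{j,a}$ is $E_a$ in the $j$-th copy, and the space $E_*$ of functions vanishing on all $k$ copies. For $c\in\Gamma$ let $W_c$ be the sum of $E_*$ and of those $E_{j,a}$ with $a\not\equiv c_j,c_j+1$. A given $E_{j,a}$ fails to lie in $W_c$ for exactly $2n^{k-2}$ tuples $c$. Since $2k<n$, any $k$ of the summands lie in a common $W_c$.

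For $\delta>0$ let $\mathcal U$ be the set of $k$-homogeneous polynomials $p$ with $\norm p\le1$ and $p_0(f_{c,e})\,p(f_{c,e})>1-\delta$ for all $c$ and $e$. It contains $p_0$ and is relatively $w^*$-open in the dual ball. In what follows, $C$ denotes constants depending only on $k$.

Let $p\in\mathcal U$, $c\in\Gamma$ and $f\in W_c$ with $\norm f\le t$. By \eqref{eq:rooms}, each of the polynomials
\[
q_e(s):=p_0(f_{c,e})\,p(f_{c,e}+sf)
\]
is at most $1$ on $[-1,1]$. Expand $p(f_{c,e}+sf)$ by multilinearity. Every term containing $s$ has degree less than $k$ in the signs $e_j$. By \eqref{eq:signs}, the average of $q_e(s)$ over $e$ is therefore independent of $s$, and so it exceeds $1-\delta$. It follows that $1-2^k\delta\le q_e\le1$ on $[-1,1]$ for each $e$. The coefficient of $s^k$ in $q_e$ is $\pm p(f)$, whence $|p(f)|\le C\delta$.

By polarisation, the symmetric $k$-linear form of $p$ has norm at most $C\delta$ on each $W_c$. Splitting a function of $\LipV(M)$ into its summands and expanding, we get
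\[
|p(f)|\le C\delta\norm f^k\qquad(p\in\mathcal U,\ f\in\LipV(M)).
\]
The $k$-homogeneous polynomials of norm at most $1$ are uniformly Lipschitz on $2B_X$. So we can fix $\delta,\eta>0$ such that $|p(f)|\le\frac12$ whenever $p\in\mathcal U$, $f\in B_X$ and $\dist(f,\LipV(M))<\eta$. Lemma \ref{l:pin} provides $\mu\in S_{\Free(M)}$ and $0<\lambda<1$ such that the last condition holds for all $f\in B_X$ with $|\mu(f)|>\lambda$. The polynomial $\mu^k$ has norm one, and
\[
\sup_{p\in\mathcal U}\norm{p+\mu^k}\le\max\{\tfrac32,1+\lambda^k\}<2.
\]
By (K6), $\widehat\otimes_{\pi,s,k}X$ fails the Daugavet property.
\end{proof}

\begin{remark}
The results of this section use graphs with several independent cycles, whereas one cycle suffices for Theorem \ref{t:main}. We have not been able to decide whether the unit ball of $\Free(\mathbb T)\iten\Free(\mathbb T)$ has a strongly exposed point. Nor do we have a description of the metric spaces $M$ for which $\widehat\otimes_{\pi,s,k}\Lip(M)$ has the Daugavet property.
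\end{remark}

\begin{thebibliography}{99}

\bibitem{am} A. Avil\'es and G. Mart\'inez-Cervantes, \emph{Complete metric spaces with property (Z) are length spaces}, J. Math. Anal. Appl. \textbf{473} (2019), 334--344.

\bibitem{bbi} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{gpr} L. Garc\'ia-Lirola, A. Proch\'azka and A. Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, J. Math. Anal. Appl. \textbf{464} (2018), 473--492.

\bibitem{godard} A. Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4311--4320.

\bibitem{hamad1} S. Hamad, \emph{On the weak operator Daugavet property and poor subspaces}, preprint (2026), arXiv:2608.11098.

\bibitem{hamad2} S. Hamad, \emph{Tensor products and the isomorphic theory of Daugavet spaces}, preprint (2026), arXiv:2611.02060.

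\bibitem{ikw} Y. Ivakhno, V. Kadets and D. Werner, \emph{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. \textbf{101} (2007), 261--279.

\bibitem{kkw} V. Kadets, N. Kalton and D. Werner, \emph{Remarks on rich subspaces of Banach spaces}, Studia Math. \textbf{159} (2003), 195--206.

\bibitem{llr} J. Langemets, V. Lima and A. Rueda Zoca, \emph{Octahedral norms in tensor products of Banach spaces}, Q. J. Math. \textbf{68} (2017), 1247--1260.

\bibitem{mr} M. Mart\'in and A. Rueda Zoca, \emph{Daugavet property in projective symmetric tensor products of Banach spaces}, Banach J. Math. Anal. \textbf{16} (2022); arXiv:2010.15936.

\bibitem{mer} R. Medina and A. Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of vector-valued Lipschitz functions}, arXiv:2305.05956.

\bibitem{pr} A. Proch\'azka and A. Rueda Zoca, \emph{A characterisation of octahedrality in Lipschitz-free spaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 569--588.

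\bibitem{rtv} A. Rueda Zoca, P. Tradacete and I. Villanueva, \emph{Daugavet property in tensor product spaces}, J. Inst. Math. Jussieu \textbf{20} (2021), 1409--1428.

\bibitem{shv} R. V. Shvydkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\bibitem{werner} D. Werner, \emph{Recent progress on the Daugavet property}, Irish Math. Soc. Bull. \textbf{46} (2001), 77--97.

\end{thebibliography}

\end{document}
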